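\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\ubd}{\overline{\dim}_{\mathrm{B}}\,}
\newcommand{\lbd}{\underline{\dim}_{\mathrm{B}}\,}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title{Box dimensions of inhomogeneous self-similar sets:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fraser's theorem on the upper box dimension of an inhomogeneous self-similar set. It holds in any compact metric space, with no separation condition, and applies the invariance equation just once. It needs no orbital set, symbolic coding or stopping sets. The same estimate also leads to Fraser's bounds for the lower box dimension.
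\end{abstract}

\section{Introduction}

This note concerns the box dimensions of inhomogeneous self-similar sets. Fraser \cite{fraser} showed that the upper box dimension of such a set is at most the larger of the similarity dimension and the upper box dimension of the condensation set. The proofs we know of expand the attractor into infinitely many copies of the condensation set and sort these by size. We show that no expansion is needed. The invariance equation bounds a weighted supremum of covering numbers by a constant plus a fraction of that same supremum, and the theorem follows by rearranging. The whole proof is Section \ref{mainproof}. We then use the resulting estimate to treat the lower box dimension.

\subsection{Inhomogeneous attractors}

Let $(X,d)$ be a compact metric space and let $\mathbb{I}=\{S_1,\dots,S_n\}$ be an iterated function system (IFS), that is, a finite family of contractions of $X$. Let $C\subseteq X$ be a non-empty compact set, called the \emph{condensation set}. The \emph{homogeneous attractor} $F_\emptyset$ and the \emph{inhomogeneous attractor} $F_C$ are the unique non-empty compact sets with
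\begin{equation}\label{inv}
F_\emptyset=\bigcup_{i=1}^n S_i(F_\emptyset)
\qquad\text{and}\qquad
F_C=C\cup\bigcup_{i=1}^n S_i(F_C);
\end{equation}
see \cite{hutchinson, barndemko}. For similarities of $\mathbb{R}^d$, Olsen and Snigireva \cite{olsen, snigireva} obtained the formula
\begin{equation}\label{expected}
\ubd F_C=\max\{\ubd F_\emptyset,\ \ubd C\}
\end{equation}
when the sets $C,S_1(F_C),\dots,S_n(F_C)$ are pairwise disjoint. Fraser \cite[Theorem 2.1]{fraser} proved bounds which need no separation (Theorem \ref{main} below) and which give \eqref{expected} under the strong open set condition. With overlaps, \eqref{expected} can fail \cite{bfm}.

Fraser's proof, presented again in the survey \cite{survey}, has four ingredients:
\begin{itemize}
\item[(1)] a description of $F_C$ through the \emph{orbital set}, which is the union of $C$ and its images under all compositions of the $S_i$;
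\item[(2)] a count of the words in a $\delta$-stopping set;
\item[(3)] the convergence of a series indexed by all finite words;
\item[(4)] a splitting of the orbital set into large and small pieces, which are covered in different ways.
\end{itemize}
The theorem was later extended to bi-Lipschitz maps by Burrell \cite{burrell}, to affine maps by Burrell and Fraser \cite{burrellfraser}, and to $C^1$ maps by Wu \cite{wu}, again by decomposing the orbital set. The proof below uses none of (1)--(4), and no result about the dimension of $F_\emptyset$.

The tools we use instead are old. Our starting point, \eqref{rec}, is a one-sided form of the renewal equation for covering numbers. That equation was used by Lalley \cite{lalley} and, for inhomogeneous sets, by B\'ar\'any, K\"aenm\"aki and Nissinen \cite{bkn}, who combine it with separation conditions and the renewal theorem to get precise asymptotics. Analogous recursions for the moment sums of measures, handled by induction on scales as we recall, lie behind the results of \cite{olsen}. Absorbing a finite supremum into the left-hand side is a standard device in analysis. Our contribution is the observation that the one-sided inequality, which survives arbitrary overlaps, is already enough for the full theorem.

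\subsection{Basic definitions and notation}

Unless stated otherwise, each $S_i$ is a \emph{similarity} with ratio $r_i=\Lip(S_i)\in(0,1)$, so that $d(S_i(x),S_i(y))=r_i\,d(x,y)$ for all $x,y\in X$. We put $r=\min_i r_i$. The \emph{similarity dimension} is the number $s\geq0$ with $\sum_i r_i^s=1$.

For non-empty $E\subseteq X$ and $\delta>0$, we denote by $N_\delta(E)$ the least size of a cover of $E$ by sets of diameter at most $\delta$. It is finite because $X$ is compact, and it is non-increasing in $\delta$. The upper and lower box dimensions are
\[
\ubd E=\limsup_{\delta\to0}\frac{\log N_\delta(E)}{-\log\delta},
\qquad
\lbd E=\liminf_{\delta\to0}\frac{\log N_\delta(E)}{-\log\delta}.
\]
The following condition plays no part in Theorem \ref{main}.

\begin{defn}
The IFS satisfies the \emph{strong open set condition (SOSC)} if some open set $U\subseteq X$ meets $F_\emptyset$ and has images $S_1(U),\dots,S_n(U)$ which are pairwise disjoint subsets of $U$.
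\end{defn}

\section{Results}

Throughout, $X$, $\mathbb{I}$, $C$ and $s$ are as above. Section \ref{uppersect} contains the main theorem, and Section \ref{lowersect} contains the by-products for lower box dimension.

\subsection{Upper box dimension}\label{uppersect}

\begin{thm}[Fraser {\cite[Theorem 2.1]{fraser}}]\label{main}
With no separation assumption,
\[
\max\{\ubd F_\emptyset,\ \ubd C\}\ \leq\ \ubd F_C\ \leq\ \max\{s,\ \ubd C\}.
\]
\end{thm}

The proof is in Section \ref{mainproof}. As in \cite{fraser}, the two bounds meet under the SOSC.

\begin{cor}
If $\mathbb{I}$ satisfies the SOSC, then \eqref{expected} holds.
\end{cor}

\begin{proof}
By Schief \cite{schief}, the attractor of an IFS of similarities satisfying the SOSC in a complete metric space has Hausdorff dimension $s$. Hence $s\leq\ubd F_\emptyset$, and Theorem \ref{main} applies.
\end{proof}

Our proof of Theorem \ref{main} uses only that each $S_i$ is $r_i$-Lipschitz. Applying it to the $k$-fold compositions of the maps, with $C$ replaced by the finite union of its images under compositions of fewer than $k$ maps, and letting $k\to\infty$, also gives Burrell's bound by the upper Lipschitz dimension \cite[Theorem 2.1]{burrell}.

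\subsection{Lower box dimension}\label{lowersect}

The lower box dimension of $F_C$ depends on the covering numbers of $C$ at all scales. For $\delta\in(0,1)$, set
\[
G(\delta)=\sup_{\delta\leq\rho\leq1}\Big(\frac{\rho}{\delta}\Big)^{s}N_\rho(C),
\qquad\text{and let}\qquad
\gamma=\liminf_{\delta\to0}\frac{\log G(\delta)}{-\log\delta}.
\]

\begin{thm}\label{lower}
We have $\lbd F_C\leq\gamma$, with equality if $\mathbb{I}$ satisfies the SOSC.
\end{thm}

This formula is due to Orgov\'anyi and Rutar \cite{or}, and the same expression appears in the work of Banaji and Rutar \cite{br} on infinite IFSs. The setting of \cite{or} allows conformal maps, under a non-concentration hypothesis, but asks that $X$ have finite quasi-Assouad dimension. The proof in Section \ref{lowerproof} is for similarities and asks only that $X$ be compact.

Fraser's bounds \cite[Theorems 2.7 and 2.8]{fraser} are stated in terms of his \emph{covering regularity exponents}
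\[
p_{t,\delta}=\sup\{p\in[0,1]:N_{\delta^p}(C)\geq\delta^{-pt}\},
\qquad
p_t=\liminf_{\delta\to0}p_{t,\delta}.
\]
We deduce them in Section \ref{corproof}. In \cite{fraser}, part (1) assumes in addition that $X$ is Ahlfors regular and that $C\subseteq\overline{U}$.

\begin{cor}\label{cre}\hspace{1mm}
\begin{itemize}
\item[(1)] If $\mathbb{I}$ satisfies the SOSC, then $\lbd F_C\geq p_t\,t+(1-p_t)s$ for all $t\geq0$.
\item[(2)] If $t>\max\{s,\ \lbd C\}$, then $\lbd F_C\leq\max\{t,\ s+p_t\,t\}$.
\end{itemize}
\end{cor}

\section{Proofs}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

\emph{Upper bound.} The map $S_i$ takes sets of diameter at most $\delta/r_i$ to sets of diameter at most $\delta$. So \eqref{inv} gives
\begin{equation}\label{rec}
N_\delta(F_C)\ \leq\ N_\delta(C)+\sum_{i=1}^n N_{\delta/r_i}(F_C).
\end{equation}
Let $t>s$, so that $\theta=\sum_i r_i^t<1$. Fix $\varepsilon\in(0,1)$ and consider the finite numbers
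\[
M=\sup_{\varepsilon\leq\delta\leq1}\delta^tN_\delta(F_C),
\qquad
m=\sup_{\varepsilon\leq\delta\leq1}\delta^tN_\delta(C).
\]
Let $\delta\in[\varepsilon,1]$. If $\delta>r$, then $\delta^tN_\delta(F_C)\leq N_r(F_C)$. If $\delta\leq r$, then every $\delta/r_i$ lies in $[\varepsilon,1]$, so $\delta^tN_{\delta/r_i}(F_C)\leq r_i^tM$, and \eqref{rec} gives $\delta^tN_\delta(F_C)\leq m+\theta M$. Hence $M\leq N_r(F_C)+m+\theta M$, and so
\begin{equation}\label{key}
\varepsilon^tN_\varepsilon(F_C)\ \leq\ M\ \leq\ \frac{N_r(F_C)+m}{1-\theta}.
\end{equation}
If also $t>\ubd C$, then $m$ stays bounded as $\varepsilon\to0$, and therefore $\ubd F_C\leq t$.

\medskip\noindent
\emph{Lower bound.} It suffices that $F_C$ contains $C$ and $F_\emptyset$. The first inclusion is part of \eqref{inv}. For the second, let $D=\max_{x\in F_\emptyset}\dist(x,F_C)$. Each $x\in F_\emptyset$ equals $S_i(y)$ for some $i$ and some $y\in F_\emptyset$, and $S_i(F_C)\subseteq F_C$, so $\dist(x,F_C)\leq r_iD$. Thus $D\leq(\max_i r_i)D$, which forces $D=0$. As $F_C$ is closed, $F_\emptyset\subseteq F_C$. \hfill\qed

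\subsection{Proof of Theorem \ref{lower}}\label{lowerproof}

\emph{Upper bound.} Let $t>s$. In \eqref{key} we have $1\leq m\leq\varepsilon^sG(\varepsilon)$, because $\rho^t\leq\rho^s$ for $\rho\leq1$. Thus $N_\varepsilon(F_C)$ is at most a constant multiple of $\varepsilon^{s-t}G(\varepsilon)$, and $\lbd F_C\leq\gamma+t-s$. Now let $t\downarrow s$.

\medskip\noindent
\emph{Lower bound.} Assume the SOSC. If $s=0$, then $G(\delta)=N_\delta(C)\leq N_\delta(F_C)$ and we are done. Otherwise fix $t\in(0,s)$. We reverse \eqref{rec} by passing to a subsystem with disjoint images, a standard device which we recall from \cite{schief}.

By \eqref{inv}, a point of $F_\emptyset\cap U$ lies in the image of $X$ under arbitrarily long compositions of the $S_i$. Since $U$ is open, one such composition $S$ has $S(X)\subseteq U$. As $\sum_i r_i^t>1$, we can choose $k\geq1$ with $\Lip(S)^t(\sum_i r_i^t)^k\geq1$. List the maps $S_{i_1}\circ\dots\circ S_{i_k}\circ S$ as $T_1,\dots,T_L$, with ratios $c_1,\dots,c_L$. Then $\sum_j c_j^t\geq1$.

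The sets $S_{i_1}\circ\dots\circ S_{i_k}(U)$ are pairwise disjoint, by the SOSC and the injectivity of the $S_i$. So the $T_j(F_C)$ are pairwise disjoint compact subsets of $F_C$. Choose $\kappa>0$ smaller than every $c_j$ and smaller than the distance between any two of these sets. For $\delta\leq\kappa$, a set of diameter at most $\delta$ meets at most one of them. Hence $f(\delta)=\delta^tN_\delta(F_C)$ satisfies
\[
f(\delta)\ \geq\ \delta^t\sum_j N_\delta\big(T_j(F_C)\big)\ =\ \sum_j c_j^t\,f(\delta/c_j)\ \geq\ \min_j f(\delta/c_j).
\]
Now let $0<\delta\leq\rho\leq1$. As long as $\delta\leq\kappa\rho$, we may replace $\delta$ by some $\delta/c_j\leq\rho$ without increasing $f$. Since $\max_j c_j<1$, after finitely many steps we reach $\delta'\in(\kappa\rho,\rho]$ with
\[
f(\delta)\ \geq\ f(\delta')\ \geq\ (\kappa\rho)^tN_\rho(F_C)\ \geq\ \kappa^t\rho^sN_\rho(C).
\]
Taking the supremum over $\rho$ gives $N_\delta(F_C)\geq\kappa^t\delta^{s-t}G(\delta)$, so $\lbd F_C\geq\gamma-(s-t)$. Now let $t\uparrow s$. \hfill\qed

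\subsection{Proof of Corollary \ref{cre}}\label{corproof}

By Theorem \ref{lower} it is enough to bound $\gamma$. Substituting $\rho=\delta^p$, we have
\begin{equation}\label{Gp}
G(\delta)=\sup_{0\leq p\leq1}\delta^{-(1-p)s}N_{\delta^p}(C).
\end{equation}
Call $p\in[0,1]$ \emph{admissible} for $\delta$ if $N_{\delta^p}(C)\geq\delta^{-pt}$.

\medskip\noindent
\emph{Proof of (1):} We have $G(\delta)\geq\delta^{-s-p(t-s)}$ for every admissible $p$, and so, by continuity, for $p=p_{t,\delta}$. If $t\geq s$, this gives $\gamma\geq s+p_t(t-s)$. If $t<s$, the admissible value $p=0$ gives $\gamma\geq s\geq s+p_t(t-s)$.

\medskip\noindent
\emph{Proof of (2):} Choose $b$ with $\lbd C<b<t$. For arbitrarily small $\delta$ we have $N_\delta(C)\leq\delta^{-b}$, and then every admissible $p$ satisfies $pt\leq b$. Hence $p_t<1$. Fix $q\in(p_t,1)$. For arbitrarily small $\delta$, no $p\geq q$ is admissible. For such $\delta$, the terms of \eqref{Gp} with $p\geq q$ are at most $\delta^{-(1-p)s-pt}\leq\delta^{-t}$, and those with $p<q$ are at most $\delta^{-s}N_{\delta^q}(C)\leq\delta^{-s-qt}$. Thus $\gamma\leq\max\{t,\ s+qt\}$, and we let $q\downarrow p_t$. \hfill\qed

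\end{document}
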